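\documentclass[11pt]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}[subsection]{Definition}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand\RR{{\mathbb R}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\DD{{\mathbb D}}
\renewcommand\SS{{\mathbb S}}
\newcommand\m{\mathbf m}
\newcommand\n{\mathbf n}
\newcommand\oo{\mathfrak o}
\newcommand\Bb{\mathcal B}
\newcommand\Cc{\mathcal C}
\newcommand\Hh{\mathcal H}
\newcommand\Qq{\mathcal Q}
\newcommand\Tt{\mathcal T}
\newcommand\Ts{\mathcal T^{\mathrm{rap}}}
\newcommand\h{\mathrm h}
\newcommand\dd{\mathrm d}
\newcommand\E{\mathrm E}
\newcommand\HH{\mathrm H}
\newcommand\Frob{\mathrm{Frob}}
\newcommand\invFrob{\mathrm{invFrob}}
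\newcommand\LB{\mathrm{LB}}
\newcommand\Pois{\mathrm{Pois}}
\newcommand\GC{\mathrm{GC}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Form{\mathrm{Form}}
\newcommand\grt{\mathfrak{grt}}
\DeclareMathOperator{\Chains}{Chains}
\DeclareMathOperator{\QLoc}{QLoc}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}

\title{Quasilocal Frobenius structures in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson-Freyd constructed a quasilocal homotopy action of the Frobenius dioperad on the chains of any oriented $d$-manifold, and showed that for $d=1$ it does not extend to the Frobenius properad. We prove that for $d\geq2$ it always extends, by determining the properad of quasilocal operations up to quasiisomorphism. The involutive Frobenius properad acts exactly when the real Euler class vanishes. In that case we compute the space of actions in terms of Kontsevich's graph complex, and every Poisson AKSZ theory on the manifold has a path integral quantization. Johnson-Freyd's conjecture comparing this space with the formality morphisms of the dg operad $\E_d$ turns out to hold for $d=2$ and to fail for $d\geq3$.
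\end{abstract}

\maketitle

Poincar\'e duality makes the homology of an oriented $d$-manifold $M$ into a shifted commutative Frobenius algebra. Johnson-Freyd~\cite{JF14} asked for lifts of this structure to the complex $\Chains(M)$ of compactly supported forms that are \emph{quasilocal}, meaning that the integral kernel of each operation is supported near the diagonal. A lift that is coherent for compositions along trees (an action of a dioperad) defines his classical Poisson AKSZ theories. A lift that is coherent along graphs of every genus (an action of a properad) quantizes them. His main theorem~\cite[Theorem~2.5]{JF14} says that the tree-level lifts form a contractible space. He also showed that no properadic lift exists on $\RR$ or on $S^1$~\cite{JF14,JF16}, and for $d\geq2$ he conjectured that the involutive properadic lifts on $\RR^d$ correspond to formality morphisms of $\E_d$.

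We treat all genera, for every oriented manifold of dimension $d\geq2$. Our main result, Theorem~\ref{thm.main}, is a zigzag of quasiisomorphisms of properads
\[ \Qq(M)\;\simeq\;\Frob_d\bigl(\Omega(M),e\bigr). \]
The left side consists of families of kernels whose supports shrink to the diagonal. The right side is the Frobenius properad with coefficients in differential forms, in which each loop contributes a factor of the Euler form $e$. It follows that the tree-level action always extends to the properad, and that it extends to the involutive properad if and only if $[e]=0$ (Theorem~\ref{thm.exist}). When $[e]=0$, the space of involutive actions is a product of Eilenberg--Mac\,Lane spaces with
\[ \pi_j\;\cong\;\prod_{\beta\geq1}\ \bigoplus_{i=0}^d\ \HH^i(M)\otimes \HH^{-i-j}(\GC_d)_\beta \qquad (j\geq0), \]
where $\GC_d$ is Kontsevich's graph complex and $\beta$ is the loop order (Theorem~\ref{thm.space}).

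The closest earlier result is due to Naef and Willwacher~\cite{NW}. Using configuration spaces and the formality of $\E_d$, they put a homotopy involutive Frobenius structure on the cohomology of a parallelized manifold of finite type. They also explain that over $\RR$, by~\cite{KW}, the parallelization can be replaced by the vanishing of the Euler class. Related structures on cohomology appear in~\cite{LS,CW}. The structure of~\cite{NW} is rational, unital and natural in framed embeddings, none of which we claim for ours. On the other hand, our actions are quasilocal on the forms themselves, exist whatever the Euler class, and in the involutive case are classified. Their construction uses neither the formality of $\E_d$ nor any graph cohomology.

The proof rests on Mathai--Quillen forms~\cite{MQ} and on the vanishing of the Pontryagin forms of a flat bundle. In flat space this vanishing is the identity ``the Pfaffian form squares to zero'', which underlies the nonrenormalization theorem of Balduf and Gaiotto; see~\cite{BG,BHP,BH}. The roles of the Euler class and the top Pontryagin class in Proposition~\ref{prop.euler} match those found for the little disks in~\cite{KW}. We combine these ideas with a stability property of the homology of $\GL_\beta(\QQ)$ to obtain coherence in all genera at once. Families of shrinking kernels come from~\cite{JF16}, and we control them with the deformation to the normal cone, as in the tangent groupoid~\cite{Connes}.

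\subsection{Outline}
Section~\ref{section.frob} describes Frobenius properads by orientation lines. Section~\ref{section.qloc} reduces quasilocal operations on $M$ to fiberwise operations on $TM$. Section~\ref{section.gauss} builds a properad of Gaussian operations and proves the main theorem. Section~\ref{section.actions} constructs and classifies the actions. Section~\ref{section.aksz} turns to AKSZ theories and the conjecture.

\section{Properads, orientation lines, and the Euler form}\label{section.frob}

We work over $\RR$ with cohomological gradings, so our degrees are the negatives of those in~\cite{JF14}. A properad $P$ has complexes $P(\m,\n)$, indexed by nonempty finite sets of $m$ inputs and $n$ outputs, which are composed along connected directed acyclic graphs, or \emph{dags}. A dioperad composes only along trees. The genus $\beta(\Gamma)$ of a dag is its first Betti number.

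The properad $\Frob_d$ is generated by a multiplication $\mu$ of degree $d$ and a comultiplication $\Delta$ of degree $0$, subject to the shifted (co)commutativity, (co)associativity and Frobenius relations. Its quotient by the \emph{handle} $\mu\circ\Delta$ is $\invFrob_d$; the two agree for odd $d$. The properad $\LB_d$ governs Lie bialgebras with bracket of degree $1-d$ and cobracket of degree $1$. We write $\DD(P)$ for the bar dual of $P$, the quasifree properad generated by the shifted dual of the augmentation ideal. For these three properads $\h P=\DD\DD(P)\to P$ is a cofibrant replacement, and by Koszulity so is $\DD(\LB_d)\to\invFrob_d$; see~\cite{Vallette} and~\cite[\S1]{JF14}. All these resolutions are graded by genus.

Properads of smooth kernels have no identity element. A map from one of the above resolutions $P$ to a properad $Q$ without identity will mean a map defined on the augmentation ideal. Let $\Omega_k$ denote the polynomial forms on the $k$-simplex. The maps $P\to Q\otimes\Omega_\bullet$ form a Kan complex $\Map(P,Q)$, whose homotopy type is invariant under quasiisomorphisms in $Q$, by the model structure of~\cite[Appendix~A]{MV}.

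For a finite-dimensional $\QQ$-vector space $V$, let $\oo(V)$ be the orientation line of $\RR^d\otimes V$, placed in degree $-d\dim V$. A subspace $V'\subseteq V$ gives an isomorphism $\oo(V)\cong\oo(V')\otimes\oo(V/V')$. If $E\to M$ is an oriented bundle of rank $d$, then $\oo(V)$ is the orientation line of the fibers of $E\otimes V$. Thus fiber integration is a chain map of degree zero on forms with values in $\oo(V)$. All signs below are the Koszul signs of these lines. For even $d$, the line $\oo(V)$ has a canonical generator.

For a nonempty finite set $S$, put $X_S=\QQ^S/\QQ(1,\dots,1)$. When discussing operations from $\m$ to $\n$, we always put $S=\m\sqcup\n$. For a dag $\Gamma$ with external edges $S$, we write $I$ for the set of internal edges and $S_v\subseteq I\sqcup S$ for the edges at a vertex $v$. There are exact sequences
\begin{equation}\label{eq.sequences}
0\to\QQ^I\to X_{I\sqcup S}\to X_S\to0,\qquad 0\to X_{I\sqcup S}\to\bigoplus_vX_{S_v}\to W_\Gamma\to0 .
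\end{equation}
The second defines $W_\Gamma$; its first map is injective because $\Gamma$ is connected. Counting dimensions gives $\dim W_\Gamma=\beta(\Gamma)$.

\begin{definition}\label{defn.extension}
An \emph{extension} of arity $(\m,\n)$ is a finite-dimensional $\QQ$-vector space $F$ with an injection $X_S\hookrightarrow F$. Its isomorphisms are required to fix $X_S$. We put $\lambda(F)=\oo(F)^{-1}\otimes\oo(\QQ^{\n})$. The \emph{composite} along $\Gamma$ of extensions $F_v$ is
\[ F=\Bigl(\bigoplus_vF_v\Bigr)\Big/\QQ^I,\qquad\text{with the injection } X_S=X_{I\sqcup S}/\QQ^I\hookrightarrow F. \]
\end{definition}

An iterated composite is the quotient of $\bigoplus F_v$ by the same subspace, so composition is associative up to canonical isomorphism. Each internal or outgoing edge leaves exactly one vertex, which gives $\bigotimes_v\lambda(F_v)\cong\lambda(F)$. The space $F/X_S$ contains $W_\Gamma$, with quotient $\bigoplus F_v/X_{S_v}$. Taking $F_v=X_{S_v}$, we get
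\begin{equation}\label{eq.lines}
\bigotimes_v\lambda(X_{S_v})\cong\lambda(X_S)\otimes\oo(W_\Gamma)^{-1}.
\end{equation}

\begin{definition}\label{defn.twisted}
Let $A$ be a commutative dg algebra and $e\in A$ a cocycle of degree $d$, with $e=0$ if $d$ is odd. Define $\kappa_W:\oo(W)^{-1}\to A$ as follows. For even $d$ it sends the canonical generator to $e^{\dim W}$. For odd $d$ it is the unit if $W=0$, and zero otherwise. The properad $\Frob_d(A,e)$ has components $\lambda(X_S)\otimes A$. Composition along $\Gamma$ is given by~\eqref{eq.lines}, the map $\kappa_{W_\Gamma}$, and the product of $A$.
\end{definition}

Associativity holds because $\kappa$ is multiplicative in exact sequences. The line $\lambda(X_S)$ lies in degree $d(m-1)$, and this is the usual description of Frobenius operations by Thom classes. That is, $\Frob_d(\RR,0)=\invFrob_d$, and $\Frob_d(\RR[t],t)=\Frob_d$ for even $d$, with $t$ the handle. For every $(A,e)$ we therefore have a map $\Frob_d\to\Frob_d(A,e)$ sending the handle to $e$.

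\begin{proposition}\label{prop.exact}
If $e$ is exact, then $\Frob_d(A,e)$ and $\Frob_d(A,0)$ are joined by quasiisomorphisms inducing the identity on $\lambda(X_S)\otimes\HH(A)$.
\end{proposition}

\begin{proof}
We may assume $d$ is even. If $e=\dd\xi$, evaluate $\Frob_d\bigl(A[s,\dd s],\dd(s\xi)\bigr)$ at $s=0$ and at $s=1$.
\end{proof}

\section{Quasilocal operations and the tangent bundle}\label{section.qloc}

Let $M$ be a smooth oriented $d$-manifold without boundary, not necessarily compact, and fix any complete Riemannian metric $g$. As in~\cite{JF14}, put $\Chains(M)=\Omega_{\mathrm{cpt}}(M)[d]$, with completed tensor powers $\Omega_{\mathrm{cpt}}(M^{\n})\otimes\oo(\QQ^{\n})$. A kernel in $\Omega(M^S)\otimes\oo(\QQ^{\n})$ is \emph{$\ell$-quasilocal} if it is supported within distance $\ell$ of the diagonal. It then defines an operation on $\Chains(M)$ by integration over $M^{\m}$. The kernels that are $\ell$-quasilocal for some $\ell$ form a properad $\QLoc_g(M)$ under convolution.

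We want to control the length scale as well. Let
\[ D_S=\bigl(M^S\times(0,1]\bigr)\sqcup\bigl((TM\otimes X_S)\times\{0\}\bigr) \]
be the deformation of $M^S$ to the normal bundle of the diagonal, with parameter $\epsilon\in[0,1]$. Given a chart of $M$ and $s_0\in S$, the functions $x_{s_0}$, $(x_s-x_{s_0})/\epsilon$ for $s\neq s_0$, and $\epsilon$ are coordinates on $D_S$. For nonempty $S'\subseteq S$, the map $D_S\to D_{S'}$ is a projection in such coordinates, hence a submersion, and its fibers are oriented. The function
\[ \rho=\max_{s,s'}\dist_g(x_s,x_{s'})/\epsilon \]
extends continuously to $D_S$, with value $\max|v_s-v_{s'}|$ at a point $(v_s)\in TM\otimes X_S$. Since $g$ is complete, the map $x_{s_0}:\{\rho\leq C\}\to M$ is proper for every $C$.

\begin{definition}
Let $\Qq(M)(\m,\n)$ be the complex of smooth forms on $D_S$ with values in $\oo(\QQ^{\n})$ on whose support $\rho$ is bounded. To compose along a dag, pull back from each $D_{S_v}$ to $D_{I\sqcup S}$, multiply, and integrate along $D_{I\sqcup S}\to D_S$.

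The properad $\Tt(M)$ is defined in the same way, with $TM\otimes X_S$ in place of $D_S$. The larger properad $\Ts(M)$ allows all forms on $TM\otimes X_S$ that decrease rapidly along the fibers, together with their derivatives, locally uniformly on $M$.
\end{definition}

If $\rho\leq C_v$ on the support of the $v$th factor, then $\rho\leq\sum C_v$ on the support of the product, because the dag is connected. So the integral is proper and the result lies in $\Qq(M)$. Associativity can be checked where $\epsilon>0$, where it is Fubini's theorem. For $\Ts(M)$, rapid decrease is preserved because the second sequence in~\eqref{eq.sequences} begins with an injection.

Fiber integration commutes with base change, so restriction to a value of $\epsilon$ is a map of properads. For $\epsilon=0$ it takes values in $\Tt(M)$, and for $\epsilon>0$ in $\QLoc_g(M)$. Given $\ell>0$, any finite set of elements of $\Qq(M)$ becomes $\ell$-quasilocal for all small $\epsilon$.

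\begin{proposition}\label{prop.tangent}
The maps $\Qq(M)\to\Tt(M)\hookrightarrow\Ts(M)$ are quasiisomorphisms. In arity $(\m,\n)$, fiber integration identifies the cohomology of each with $\lambda(X_S)\otimes\HH(M)$.
\end{proposition}

\begin{proof}
The claims about $\Tt(M)$ and $\Ts(M)$ are the Thom isomorphism, for supports in disk bundles and for rapid decrease~\cite{MQ}.

The restriction $\Qq(M)\to\Tt(M)$ is surjective. Indeed, a form supported in $\{\rho\leq C\}$ can be extended arbitrarily to $D_S$ and then multiplied by a smooth function equal to $1$ on $\{\rho\leq C\}$ and to $0$ on $\{\rho\geq C+1\}$. Let $K$ be the kernel, and $K'\subseteq K$ the subcomplex of forms vanishing in a neighborhood of $\{\epsilon=0\}$. Both are complexes of sections of sheaves of $C^\infty$-modules, with supports in the paracompactifying family of closed sets on which $\rho$ is bounded. By the Poincar\'e lemma the inclusion is a quasiisomorphism on stalks. Hence $K'\to K$ is a quasiisomorphism.

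Let $f\in K'$, with $\rho\leq C$ on its support. By properness, $\epsilon$ is bounded away from zero on the part of the support where $x_{s_0}$ lies in a given compact set. So $f$ extends by zero to $M^S\times[0,1]$, and we can put $Hf=\int_0^\epsilon\iota_{\partial/\partial\epsilon}f$. Then $\dd H+H\dd=1$. For a fixed point of $M^S$, the function $\rho$ decreases as $\epsilon$ increases, so $\rho\leq C$ on the support of $Hf$. The lower bounds on $\epsilon$ also persist. Thus $H$ contracts $K'$.
\end{proof}

We call the classes in $\lambda(X_S)\otimes1$ \emph{Thom classes}. They are represented in $\Qq(M)$ by Thom forms of the submanifold $M\times[0,1]\subseteq D_S$, which restrict for each $\epsilon>0$ to Thom forms of the diagonal.

\section{Gaussian operations and the homotopy type of \texorpdfstring{$\Qq(M)$}{Q(M)}}\label{section.gauss}

Let $V$ be a Euclidean vector bundle with metric connection $\nabla$ and curvature $\Theta$. In a local orthonormal frame, let $x$ be the column of fiber coordinates, and $\chi$ a column of auxiliary odd variables that anticommute with odd forms. The \emph{Mathai--Quillen form} is the Berezin integral
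\[ U_V=c\int\dd\chi\;\exp\Bigl(-\tfrac12x^{T}x+\chi^T\nabla x-\tfrac12\chi^T\Theta\chi\Bigr). \]
It takes values in the orientation line, and the constant $c$ makes its fiber integral equal to $1$. It is closed, rapidly decreasing, natural under pullback, and multiplicative for direct sums of bundles with connection. Its restriction to the zero section is the Euler form, a constant multiple of $\Pf(\Theta)$ in even rank and zero in odd rank~\cite{MQ}. From now on $e\in\Omega^d(M)$ is the Euler form of the Levi-Civita connection on $TM$.

\begin{proposition}\label{prop.project}
Let $V=V'\oplus V''$ be an orthogonal decomposition, not necessarily preserved by $\nabla$. Give $V''$ the connection $\nabla''$ obtained from $\nabla$ by orthogonal projection. Then the integral of $U_V$ along the fibers of $V\to V''$ is $U_{V''}$.
\end{proposition}

\begin{proof}
In an adapted frame, write the connection matrix as $\bigl(\begin{smallmatrix}\omega'&-a^T\\ a&\omega''\end{smallmatrix}\bigr)$. The lower right block of $\Theta$ is $\Theta''-aa^T$, where $\Theta''$ is the curvature of $\nabla''$. Only the coefficient of $\prod_i\dd x'_i$ contributes to the integral. Each $\dd x_i'$ occurs multiplied by $\chi'_i$, so this product uses up all the variables $\chi'$, and the other terms containing $\chi'$ drop out. The remaining exponent is
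\[ -\tfrac12|x'|^2+\chi''^Tax'+\tfrac12\chi''^Taa^T\chi''\;+\;\Bigl(-\tfrac12|x''|^2+\chi''^T\nabla''x''-\tfrac12\chi''^T\Theta''\chi''\Bigr). \]
The Gaussian integral over $x'$ turns the first two terms into $\frac12\sum_j(\chi''^Ta)_j^2=-\frac12\chi''^Taa^T\chi''$, which cancels the third. So the result is a constant multiple of $U_{V''}$, and the constant is $1$ by normalization.
\end{proof}

For a finite-dimensional $\QQ$-vector space $F$, let $\Met(F)$ be the manifold of inner products $h$ on $F\otimes\RR$. The trivial bundle over $\Met(F)$ with fiber $F\otimes\RR$ has a tautological metric. It also has a metric connection
\[ \nabla^F=\dd+\theta,\qquad\theta=\tfrac12h^{-1}\dd h, \]
the average of the trivial connection and its adjoint. Tensoring with the Levi-Civita connection, we obtain a Mathai--Quillen form
\[ U_F\in\Omega\bigl(\Met(F)\times(TM\otimes F)\bigr)\otimes\oo(F), \]
natural for isomorphisms of $F$.

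\begin{proposition}\label{prop.quotient}
The pullback of $U_{F_1\oplus F_2}$ to $\Met(F_1)\times\Met(F_2)$ is $U_{F_1}U_{F_2}$. If $q:F'\to F$ is surjective, then the integral of $U_{F'}$ along $TM\otimes\ker q$ is the pullback of $U_F$ by the map $\Met(F')\to\Met(F)$ that takes quotient metrics.
\end{proposition}

\begin{proof}
The first claim is multiplicativity. For the second, identify $(\ker q)^\perp$ isometrically with $F\otimes\RR$ using $q$. Orthogonal projection becomes the constant map $q$, so the trivial connection projects to the trivial connection. Projection commutes with taking adjoints, so $\nabla^{F'}$ projects to $\nabla^F$. Now apply Proposition~\ref{prop.project}.
\end{proof}

The next proposition is the only place where the construction needs $d\geq2$. We use the maps $\kappa$ of Definition~\ref{defn.twisted} for the pair $(\Omega(M),e)$.

\begin{proposition}\label{prop.euler}
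Let $d\geq2$. For every $W$, the restriction of $U_W$ to the zero section $\Met(W)\times M$ is pulled back from $M$. Its pairing with $u\in\oo(W)^{-1}$ is $\kappa_W(u)$.
\end{proposition}

\begin{proof}
Let $\beta=\dim W$, which we may assume positive. Since $\dd\theta=-2\theta^2$, the curvature of $\nabla^W$ is $\Theta=-\theta^2$. The trace of an even power of a matrix of one-forms vanishes by cyclicity, so
\begin{equation}\label{eq.traces}
\tr\Theta^k=0\qquad\text{for all }k\geq1.
\end{equation}
Let $R$ be the curvature of $TM$. If $d\beta$ is odd, the Euler form of $TM\otimes W$ is zero, as claimed. Otherwise it is a multiple of $p(R,\Theta)=\Pf(R\otimes1+1\otimes\Theta)$. Regard $p$ as a polynomial on $\mathfrak{so}(d)\times\mathfrak{so}(\beta)$. It is homogeneous of degree $d\beta/2$, and transforms under $\mathrm O(\beta)$ by the character $\det^d$.

Suppose $d$ is even. Then $p$ is $\mathrm O(\beta)$-invariant, so it is a polynomial in the traces $\tr\Theta^k$ with coefficients depending on $R$. By~\eqref{eq.traces} we may set $\Theta=0$. The result is the Euler form of $TM^{\oplus\beta}$, namely $e^\beta$.

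Suppose $d$ is odd and $\beta$ is even. Then $p$ is $\Pf(\Theta)$ times an $\mathrm O(\beta)$-invariant polynomial. By~\eqref{eq.traces} it reduces to $\Pf(\Theta)\,p_0(R)$, with $p_0$ homogeneous of degree $(d-1)\beta/2$. But $p_0(R)$ is a form on $M$ of degree $(d-1)\beta\geq2d-2>d$, so it vanishes.
\end{proof}

We now assemble the forms $U_F$ into a properad. A \emph{lattice} in $F$ is a finitely generated subgroup that spans $F$ over $\QQ$. Let $Z(F)$ be the simplicial set whose $k$-simplices consist of a smooth map $\Delta^k\to\Met(F)$ and a sequence of lattices $L_0,\dots,L_k$. It is the product of two contractible simplicial sets. The lattices serve only to make the stabilizer in $\GL(F)$ of every simplex finite. We write $C(F)$ for the real chains on $Z(F)$, placed in nonpositive degrees.

\begin{definition}
Summing over isomorphism classes of extensions $F$ and of vector spaces $W$, and taking coinvariants, put
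\[ \Cc(\m,\n)=\bigoplus_{F}\bigl(C(F)\otimes\lambda(F)\bigr)_{\Aut(F)},\qquad\Hh=\bigoplus_W\bigl(C(W)\otimes\oo(W)^{-1}\bigr)_{\GL(W)}. \]
\end{definition}

Direct sums and quotients of metrics and lattices give maps $\prod_vZ(F_v)\to Z(F)$, where $F$ is the composite of Definition~\ref{defn.extension}. With the shuffle product of chains, these make $\Cc$ a properad. It is strictly associative, because isomorphisms become identities on coinvariants. In the same way, direct sum makes $\Hh$ a commutative dg algebra, and $(F,W)\mapsto F\oplus W$ makes $\Cc$ a properad in $\Hh$-modules.

\begin{proposition}\label{prop.free}
For any vertex $z$ of $Z(X_S)$, multiplication by $z$ is a quasiisomorphism of $\Hh$-modules $\lambda(X_S)\otimes\Hh\to\Cc(\m,\n)$.
\end{proposition}

\begin{proof}
Every extension is isomorphic to some $F=X_S\oplus W$, with $\Aut(F)=N\rtimes\GL(W)$ and $N=\hom(W,X_S)$. Since $Z(F)$ is contractible with finite stabilizers, $C(F)\otimes\lambda(F)$ is a projective resolution of the $\Aut(F)$-module $\lambda(F)$. The same holds for $W$. So the map in question induces the map on group homology
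\[ \HH_\bullet(\GL(W);\lambda(F))\to\HH_\bullet(N\rtimes\GL(W);\lambda(F)). \]
This is an isomorphism by the standard ``center kills'' argument (compare~\cite{Quillen}). The Hochschild--Serre spectral sequence has $E^2_{pq}=\HH_p\bigl(\GL(W);\Lambda^q_\QQ N\otimes\lambda(F)\bigr)$. The central element $2\in\GL(W)$ acts on the coefficients by $2^{-q}$, but must act trivially on homology. Hence $E^2_{pq}=0$ for $q>0$.
\end{proof}

Define $\Phi:\Cc\to\Ts(M)$ and $\varphi:\Hh\to\Omega(M)$ by integrating over simplices:
\[ \Phi(\sigma\otimes u)=\int_\sigma U_F\big|_{TM\otimes X_S}\otimes u,\qquad\varphi(\sigma\otimes u)=\int_\sigma U_W\big|_{M}\otimes u. \]
These descend to coinvariants by naturality, and are chain maps by Stokes' theorem. The form $\Phi(\sigma\otimes u)$ decreases rapidly because $X_S\to F$ is injective and $\sigma$ is compact.

\begin{proposition}\label{prop.integrate}
The map $\varphi$ is a homomorphism of algebras. The map $\Phi$ is a homomorphism of properads, and is $\Hh$-linear through $\varphi$.
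\end{proposition}

\begin{proof}
By Fubini's theorem, the integral over a shuffle product of simplices is the iterated integral over the factors. The claims involving $\varphi$ therefore follow from the first part of Proposition~\ref{prop.quotient}.

For a dag with extensions $F_v$, put $F'=\bigoplus F_v$ and $F=F'/\QQ^I$. The square
\[ \begin{array}{ccc}X_{I\sqcup S}&\hookrightarrow&F'\\ \downarrow&&\downarrow\\ X_S&\hookrightarrow&F\end{array} \]
is cartesian, since both vertical maps are surjective with kernel $\QQ^I$. Composition in $\Ts(M)$ restricts $\prod_vU_{F_v}=U_{F'}$ to $TM\otimes X_{I\sqcup S}$ and integrates along $TM\otimes\QQ^I$. By base change we may integrate first and restrict afterwards. By Proposition~\ref{prop.quotient}, the result is $U_F|_{TM\otimes X_S}$ pulled back along $\prod\Met(F_v)\to\Met(F)$. This is the map defining composition in $\Cc$.
\end{proof}

We can now prove our main theorem.

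\begin{theorem}\label{thm.main}
Let $M$ be an oriented manifold of dimension $d\geq2$ with a complete metric, and let $e$ be its Euler form. There are quasiisomorphisms of properads
\[ \Frob_d\bigl(\Omega(M),e\bigr)\longleftarrow\Bb\longrightarrow\Ts(M)\longleftarrow\Tt(M)\longleftarrow\Qq(M), \]
which induce on cohomology the identification of Proposition~\ref{prop.tangent}.
\end{theorem}

\begin{proof}
Write $A=\Omega(M)$. Define $\Psi:\Cc\to\Frob_d(A,e)$ to be zero on simplices of positive dimension, and to be
\[ \lambda(F)=\lambda(X_S)\otimes\oo(F/X_S)^{-1}\xrightarrow{\ 1\otimes\kappa\ }\lambda(X_S)\otimes A \]
on each vertex. It is a map of properads, because $\kappa$ is multiplicative and $F/X_S$ is built from $W_\Gamma$ and the $F_v/X_{S_v}$. Proposition~\ref{prop.euler} says that $\varphi$ also vanishes on simplices of positive dimension and equals $\kappa$ on vertices. Hence $\Psi$, like $\Phi$, is $\Hh$-linear through $\varphi$. Both targets are properads in $A$-modules, so we obtain maps of properads
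\[ \Frob_d(A,e)\longleftarrow\Cc\otimes_\Hh A\longrightarrow\Ts(M). \]

Let $\Bb$ be the two-sided bar construction: the direct sum totalization of $[p]\mapsto\Cc\otimes\Hh^{\otimes p}\otimes A$. Since $\Hh$ and $A$ are commutative and composition in $\Cc$ is $\Hh$-multilinear, this is a simplicial properad. The shuffle product makes $\Bb$ a properad with a homomorphism to $\Cc\otimes_\Hh A$. This defines the two maps out of $\Bb$.

Fix an arity and a vertex $z$ of $Z(X_S)$. The bar construction preserves quasiisomorphisms of modules, and that of the free module $\Hh$ resolves $A$. So by Proposition~\ref{prop.free},
\[ \lambda(X_S)\otimes A\to\Bb(\m,\n),\qquad u\otimes a\mapsto(z\otimes u)\otimes a, \]
is a quasiisomorphism. Its composite with the map to $\Frob_d(A,e)$ is the identity. Its composite with the map to $\Ts(M)$ is multiplication by a Thom form, which is a quasiisomorphism. Thus both maps out of $\Bb$ are quasiisomorphisms. Proposition~\ref{prop.tangent} supplies the other two.
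\end{proof}

\begin{remark}
The hypothesis $d\geq2$ cannot be dropped, by~\cite[Theorem~2.7]{JF14}. For $d=1$ the form in Proposition~\ref{prop.euler} is a multiple of $\Pf(\Theta)$, the Pfaffian form of~\cite{BHP}, which is already nonzero for $\beta=2$.
\end{remark}

\section{The space of properadic actions on \texorpdfstring{$\Chains(M)$}{Chains(M)}}\label{section.actions}

Throughout this section $d\geq2$. Let $P$ be one of $\h\Frob_d$, $\h\invFrob_d$ and $\DD(\LB_d)$. The generators of genus zero generate a subproperad $P_0$, whose actions are those of a cofibrant replacement of the \emph{dioperad} $\Frob_d$.

\begin{definition}
A \emph{quasilocal family} of actions of $P$, or of $P_0$, is a homomorphism to $\Qq(M)$ that sends $\mu$ and $\Delta$ to representatives of their Thom classes. We write $\Act(P,M)\subseteq\Map(P,\Qq(M))$ for the corresponding union of components, and similarly for $P_0$.
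\end{definition}

Such a family gives an action on $\Chains(M)$ through $\QLoc_g(M)$ for every $\epsilon>0$. Given $\ell$ and finitely many generators, those generators act $\ell$-quasilocally when $\epsilon$ is small. Since $g$ is an arbitrary complete metric, this yields quasilocal actions in the sense of~\cite[Theorem~2.5]{JF14}.

\begin{theorem}\label{thm.exist}
Let $M$ be an oriented manifold of dimension $d\geq2$. The quasilocal families of dioperadic actions form a contractible space, and:
\begin{enumerate}
\item each of them extends to a quasilocal family of actions of the properad $\h\Frob_d$;
\item each of them extends to $\h\invFrob_d$ if $[e]=0$ in $\HH^d(M;\RR)$, and none does otherwise.
\end{enumerate}
\end{theorem}

The condition $[e]=0$ says that every compact component of $M$ has Euler characteristic zero.

\begin{proof}
By Theorem~\ref{thm.main} we may compute the spaces of actions with $\Frob_d(\Omega(M),e)$ in place of $\Qq(M)$. A genus-zero generator with $m$ inputs has degree at most $d(m-1)$, whereas the target, even after tensoring with $\Omega_k$, vanishes below that degree. So a map out of $P_0$ kills the generators of lower degree and sends the others, which are cocycles, to locally constant functions. It therefore factors through the dioperad $\Frob_d$, and is determined by the images of $\mu$ and $\Delta$. In this model the space of dioperadic families is a single point.

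The restriction $\Act(P,M)\to\Act(P_0,M)$ is a Kan fibration, since $P$ is obtained from $P_0$ by attaching generators. Its base is contractible, so it remains to decide whether $\Act(P,M)$ is empty. For (1), use $\h\Frob_d\to\Frob_d\to\Frob_d(\Omega(M),e)$. If $[e]=0$, use $\h\invFrob_d\to\Frob_d(\Omega(M),0)$ and Proposition~\ref{prop.exact}. Conversely, the handle is exact in $\h\invFrob_d$, and its image has class $[e]$.
\end{proof}

The kernels also act on $\Omega(M)$, with no condition on supports. The genus-zero operations with one output then make $\Omega(M)$ a $C_\infty$-algebra, and this recovers the real homotopy type:

\begin{proposition}
For every quasilocal family and every $\epsilon>0$, this $C_\infty$-algebra is quasiisomorphic to $\Omega(M)$ with its wedge product.
\end{proposition}

\begin{proof}
Let $N(m)$ be $\Qq(M)(m,1)$, regraded as operations on $\Omega(M)$, so that its cohomology is $\HH(M)$. These complexes are closed under wedging outputs: pull two kernels back to $D_{\m\sqcup\m'\sqcup\{*\}}$ and multiply. So the equations for a $C_\infty$-morphism $(f_m)$ to $(\Omega(M),\wedge)$ make sense with $f_m$ in $N(m)$ of degree $1-m$. Take $f_1$ to be a Thom form; it induces the identity on cohomology. The obstruction to choosing $f_m$ is a cocycle of degree $2-m$. For $m=2$ it is the difference of two representatives of the same Thom class, and for $m>2$ it has negative degree. It is exact in both cases.
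\end{proof}

To describe all involutive actions we need graph complexes. Let $\GC_d$ be Kontsevich's complex of connected graphs whose vertices have valence at least two, with tadpoles allowed; it is often denoted $\GC_d^2$. A graph with $V$ vertices and loop order $\beta$ has degree $V-1-(d-1)\beta$, and the differential splits vertices. We use the following facts from~\cite{W1}.
\begin{itemize}
\item[(G1)] In loop order one, the cohomology has a basis of polygons $L_k$ of degree $k-d$, with $k\geq1$ and $k\equiv2d+1\pmod4$.
\item[(G2)] In loop order $\beta\geq2$, it is computed by graphs of valence at least three. So it is finite-dimensional, and lies in degrees at most $(3-d)\beta-3$.
\item[(G3)] $\HH^0(\GC_2)$ is the Grothendieck--Teichm\"uller Lie algebra $\grt_1$, and $\HH^{<0}(\GC_2)=\RR L_1$.
\end{itemize}
For $\beta\geq1$, consider the complex
\[ \mathfrak d_\beta=\prod_{m,n\geq1}\bigl(\LB_d(m,n,\beta)\otimes\invFrob_d(m,n)\bigr)^{\SS_m\times\SS_n}[1], \]
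whose differential is the bracket with the canonical Maurer--Cartan element pairing the generators of the two factors. It is the genus-$\beta$ part of the shifted deformation complex of $\DD(\invFrob_d)\to\LB_d$. Merkulov and Willwacher~\cite[Theorem~1.2.1]{MW} show that its cohomology is that of the oriented graph complex $\GC^{\mathrm{or}}_{d+1}$ in loop order $\beta$. (Our $\LB_d$ is their $\mathcal L\mathit{ieb}_{0,d}$, and their one exceptional class has genus zero.) Willwacher~\cite[Theorem~1]{W2} identifies the latter with the cohomology of $\GC_d$, preserving loop order. Thus
\begin{equation}\label{eq.MW}
\HH(\mathfrak d_\beta)\cong\HH(\GC_d)_\beta .
\end{equation}

\begin{theorem}\label{thm.space}
Let $M$ be an oriented manifold of dimension $d\geq2$ with $[e]=0$. Then $\Act(\h\invFrob_d,M)$ is homotopy equivalent to a simplicial vector space, with
\[ \pi_j\cong\prod_{\beta\geq1}\ \bigoplus_{i=0}^d\ \HH^i(M)\otimes\HH^{-i-j}(\GC_d)_\beta\qquad\text{for all }j\geq0 . \]
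\end{theorem}

\begin{proof}
We may use the resolution $\pi:P=\DD(\LB_d)\to\invFrob_d$; here $P$ includes its identity. It has finitely many generators of each \emph{weight} $m+n+2\beta-2$, and the differential $\partial$ of a generator involves only generators of lower weight. Each $P(m,n,\beta)$ is finite-dimensional, and is acyclic for $\beta>0$.

Put $B_k=\Omega(M)\otimes\Omega_k$. By Theorem~\ref{thm.main}, Proposition~\ref{prop.exact} and the first paragraph of the proof of Theorem~\ref{thm.exist}, our space is equivalent to the simplicial set $Y$ of maps $P\to\invFrob_d\otimes B_\bullet$ that agree with $\pi$ on $P_0$. Let $G$ be the simplicial set of maps $\psi:P\to P\otimes B_\bullet$ such that $\psi(x)-x$ has genus less than $\beta$ for each generator $x$ of genus $\beta$.

We claim that $\psi\mapsto\pi\psi$ is a trivial Kan fibration $G\to Y$. Suppose given $f\in Y_k$ and a lift $\psi$ over the boundary of the $k$-simplex. We extend $\psi$ by induction on weight. It fixes the generators of genus zero. For a generator $x$ of genus $\beta\geq1$, we need an element $\psi(x)-x$ of $P^{<\beta}\otimes B_k$ with differential $\psi(\partial x)-\partial x$, with image $f(x)$, and with the given boundary values. These data are compatible by induction. The element exists because $P^{<\beta}(m,n)\to\invFrob_d(m,n)$ is a surjective quasiisomorphism and $\Omega_k$ surjects onto the forms on the boundary. Averaging makes the choices equivariant. This proves the claim.

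Each $\psi\in G_k$ extends to a $B_k$-linear endomorphism of $P\otimes B_k$. Since $\psi-1$ lowers the genus, it is locally nilpotent. The logarithm therefore identifies $G_k$ with the closed degree-zero $B_k$-linear derivations that lower the genus. (A similar description of automorphism spaces is used in~\cite{FW}.) Let $\mathfrak D=\prod_{\beta\geq1}\mathfrak D_\beta$, where $\mathfrak D_\beta$ is the complex of derivations of $P$ that lower the genus by exactly $\beta$. Truncation by weight shows that $\mathfrak D$ is the dual of a complex $\mathfrak D^\vee$ of countable dimension, and that $G\cong Z^0\hom(\mathfrak D^\vee,B_\bullet)$. This is a simplicial vector space, the mapping space of complexes from $\mathfrak D^\vee$ to $\Omega(M)$. Hence $\pi_jG$ is the degree $-j$ part of $\hom\bigl(\HH(\mathfrak D^\vee),\HH(M)\bigr)$.

Finally, compose derivations with $\pi$. A derivation in $\mathfrak D_\beta$ becomes an equivariant map from the generators of genus $\beta$ to $\invFrob_d$, that is, an element of $\mathfrak d_\beta$. This is a chain map: the differential of $P$ is dual to composition in $\LB_d$, so precomposing with it gives the bracket with the canonical element. Filter both complexes by the weight of the generators. The filtrations are complete, and on the associated graded the map is induced by the quasiisomorphism $\pi$. So $\mathfrak D_\beta\to\mathfrak d_\beta$ is a quasiisomorphism. The theorem follows from~\eqref{eq.MW}, since $\HH(\GC_d)_\beta$ is finite-dimensional in each degree.
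\end{proof}

For example, let $M$ be connected with $[e]=0$. By (G1)--(G3), the homotopy classes of involutive actions are parameterized by $\grt_1\times\HH^1(M)$ if $d=2$. If $d\geq4$, they are parameterized by the sum of the groups $\HH^{d-k}(M)$ with $k\geq1$ and $k\equiv2d+1\pmod4$.

\section{Quantum AKSZ theories and the formality of \texorpdfstring{$\E_d$}{Ed}}\label{section.aksz}

The target of a classical Poisson AKSZ theory on $M$ is a $\DD(\invFrob_d)$-algebra $V$, that is, a homotopy shifted Poisson infinitesimal manifold. The theory is the induced homotopy $\LB_0$-structure on $\Chains(M)\otimes V$, and a quantization extends it to an action of $\DD(\Frob_0)$. Suppose that $\DD(P)$ acts quasilocally on $\Chains(M)$, extending the dioperadic action, and that $P$ acts on $V$. Then the canonical map $\DD(\Frob_0)\to P\otimes\DD(P)$ produces a quantization, called a \emph{path integral quantization}~\cite[Proposition~1.12, Definition~3.3]{JF14}. Taking $P=\DD(\invFrob_d)$ or $P=\DD(\Frob_d)$ in Theorem~\ref{thm.exist} gives:

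\begin{corollary}
Let $M$ be an oriented manifold of dimension $d\geq2$. If $[e]=0$, then every classical Poisson AKSZ theory on $M$ has a path integral quantization. For arbitrary $M$, the same holds whenever the target extends to a $\DD(\Frob_d)$-algebra. \qed
\end{corollary}

Let $\E_d$ be the dg operad of real chains on the little $d$-disks, in positive arities. Let $\Form_d$ be the space of its formality morphisms, meaning the derived maps to its homology $\Pois_d$ that induce the identity. Conjecture~3.5 of~\cite{JF14}, as formulated in Remark~3.6 there, asserts for $d\geq2$ that $\Form_d$ is homotopy equivalent to the space of maps $\h\invFrob_d\to\QLoc(\RR^d)$ sending $\mu$ and $\Delta$ to Thom classes. Restriction to $\epsilon=1$ is a quasiisomorphism $\Qq(\RR^d)\to\QLoc(\RR^d)$, because on both sides the cohomology in each arity is spanned by a Thom class. So the second space is equivalent to $\Act(\h\invFrob_d,\RR^d)$.

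\begin{theorem}\label{thm.conj}
For $d\geq2$, the spaces $\Act(\h\invFrob_d,\RR^d)$ and $\Form_d$ are homotopy equivalent if and only if $d=2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm.space}, the first space is equivalent to a simplicial vector space with $\pi_j=\HH^{-j}(\GC_d)$.

The operad $\E_d$ is formal~\cite{Kontsevich,LV}, so $\Form_d$ is equivalent to the space of maps $\mathrm{ho}\Pois_d\to\Pois_d$ inducing the identity, where $\mathrm{ho}\Pois_d$ is the minimal resolution. Both operads are graded by the number $b$ of brackets, and $b<N$ in arity $N$. A generator of $\mathrm{ho}\Pois_d$ of arity $N$ has degree $2-N-(d-1)b$, while an element of $\Pois_d$ has degree $-(d-1)b$. So every simplex of this space differs from the canonical map by terms that raise $b$. The trivial fibration and the logarithm in the proof of Theorem~\ref{thm.space} now apply, with ``raises $b$'' in place of ``lowers the genus'' and with arity in place of weight. They show that $\Form_d$ is equivalent to a simplicial vector space whose $\pi_j$ is $\HH^{-j}$ of the complex of derivations that raise $b$. By the same degree count, the other derivations contribute to the nonpositive cohomology only the rescalings of the product and the bracket, in degree zero.

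Willwacher~\cite[Theorem~1.3]{W1} proves that the cohomology of the derivations of $\mathrm{ho}\Pois_d$, with the rescaling by arity removed, is
\[ \widehat\Sym{}^{\geq1}\Bigl(\bigl(\HH(\GC_d)\oplus\RR r\bigr)[-d-1]\Bigr)[d+1], \]
where $r$ is the remaining rescaling class, of degree zero. In particular, a product of two classes of degrees $a$ and $a'$ has degree $a+a'+d+1$.

Let $d=2$. By (G3), all products of two or more classes have positive degree. Both spaces therefore have $\pi_0\cong\grt_1$, $\pi_1\cong\RR$ and no higher homotopy. Simplicial vector spaces with isomorphic homotopy groups are equivalent.

Let $d\geq3$. By (G1) and (G2), if $0\leq j<2d-3$ then $\HH^{-j}(\GC_d)=0$ unless $d-j\equiv2d+1\pmod4$. We exhibit a value $j\geq1$ for which this group vanishes but $\pi_j\Form_d$ does not. For odd $d$, the theta graph $\vartheta$ and the tetrahedron $\tau$ are nonzero classes of degrees $3-2d$ and $6-3d$; both are detected by the weight system of $\mathfrak{so}(3)$~\cite{BN}.
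\begin{itemize}
\item If $d\geq4$ is even, then $L_1$ has even degree after the shift by $d+1$. So $L_1^2$ is nonzero, and we take $j=d-3$.
\item If $d\geq5$ is odd, then $r\vartheta$ is nonzero, and we take $j=d-4$.
\item If $d=3$, then $\vartheta\tau$ is nonzero, and we take $j=2$.
\end{itemize}
In the three cases $d-j$ equals $3$, $4$ and $1$, while $2d+1$ is congruent to $1$, $3$ and $3$ modulo $4$.
\end{proof}

\begin{remark}
The failure for $d\geq3$ comes entirely from products of graph classes, and these disappear if formality morphisms are required to respect the Hopf structure. Fresse and Willwacher~\cite{FW} identify the homotopy automorphisms of the rationalized little disks operad with $\QQ^\times\ltimes Z^0(\GC_d\mathbin{\hat\otimes}\Omega_\bullet)$. Theorem~\ref{thm.space} says that, for every $d\geq2$, the space $\Act(\h\invFrob_d,\RR^d)$ has the homotopy type of the second factor, taken with real coefficients. This equivalence, like the one for $d=2$ in Theorem~\ref{thm.conj}, is obtained by computing both sides. We have not shown that it is induced by the construction sketched in~\cite[Assertion~3.8]{JF14}.
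\end{remark}

\end{document}
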